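\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{define}{Definition}[section]

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\thin}{\theta^{\mathrm{in}}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}

\title[Non-uniqueness in law for the Boussinesq system]{A short proof of non-uniqueness in law for the stochastic Boussinesq system}
\author{Claude}
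\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamazaki proved that uniqueness in law fails for the Boussinesq system with additive or linear multiplicative noise in dimensions two and three. We give a short, self-contained proof that treats both dimensions and both noises at once. One convex integration step, whose parameters do not depend on the noise, is iterated path by path on the whole time axis, so no solution has to be continued past a stopping time. The argument covers every diffusion exponent below that of Lions, and smooth initial data can be prescribed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from physics and applications}
The Boussinesq system describes an incompressible fluid that transports heat and is in turn driven by buoyancy. It is a basic model of convection in the atmosphere and the oceans, where unresolved effects are often represented by a random force. For such a model one hopes to predict statistics rather than single trajectories. The first question is therefore whether the initial state determines the law of the solution.

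\subsection{Previous results concerning uniqueness}
For the Navier--Stokes equations on $\T^n$ with diffusion $(-\Delta)^m$, the energy is critical at Lions' exponent $m=\frac{n+2}{4}$. Building on the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS09}, Buckmaster and Vicol \cite{BV19} showed that finite energy weak solutions are not unique when $n=3$ and $m=1$. This was extended to $m<\frac54$ in \cite{BCV22,LT20}, and to $n=2$, $m<1$ in \cite{LQ20}. For the deterministic Boussinesq system we refer to \cite{LTZ20,CY25}.

Hofmanov\'a, Zhu and Zhu \cite{HZZ24} proved non-uniqueness in law for the stochastic Navier--Stokes equations. They construct a solution up to a stopping time, continue it as a martingale solution, and compare it with a Galerkin solution. Yamazaki followed this route for fractional diffusion \cite{Y22a,Y20} and then for the Boussinesq system \cite{Y21}. The last work is the subject of this paper. It runs four iterations, one for each dimension and type of noise, and imports many of their estimates from \cite{Y22a,Y20}.

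Global adapted solutions of the stochastic Navier--Stokes equations were obtained later, either by restarting the construction at successive stopping times, in a larger class of solutions \cite{HZZ23}, or by propagating moments through the iteration \cite{CDZ22,HZZ22}. See \cite{DY26} for a recent survey. We do not know of another proof of the theorems in \cite{Y21}.

\section{Statement of main results}
On $\T^n=(\R/2\pi\mathbb Z)^n$, with standard basis $e^1,\dots,e^n$, we consider
\begin{subequations}\label{sys}
\begin{align}
&du+[(-\Delta)^m u+\dv(u\otimes u)+\nabla\pi-\theta e^n]\,dt=F_1(u)\,dB_1,\qquad \nabla\cdot u=0,\label{sysu}\\
&d\theta+[-\Delta\theta+\dv(u\theta)]\,dt=F_2(\theta)\,dB_2,\label{syst}
\end{align}
\end{subequations}
where
\begin{equation}\label{range}
n\in\{2,3\},\qquad 0<m<\tfrac{n+2}{4}.
\end{equation}
Let $\mathring L^2$ be the space of mean-zero functions in $L^2$, and $L^2_\sigma$ that of mean-zero, divergence-free fields. The processes $B_1,B_2$ live on $(\Omega,\mathcal F,\mathbf P)$ and are Wiener processes for their joint augmented filtration $(\mathcal F_t)_{t\ge0}$. The noise is of one of two types.
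\begin{itemize}
\item[(A)] \emph{Additive.} $F_1\equiv F_2\equiv1$, and $B_k$ is a $G_kG_k^*$-Wiener process, in $L^2_\sigma$ for $k=1$ and in $\mathring L^2$ for $k=2$. For some $s>\frac n2$ we have $\Tr((-\Delta)^sG_kG_k^*)<\infty$, $k=1,2$. We may and do assume $s\le2$.
\item[(M)] \emph{Linear multiplicative.} $F_1(u)=u$, $F_2(\theta)=\theta$, and $B_1,B_2$ are real Brownian motions. In this case we put $s=2$.
\end{itemize}
We write $\Gamma(\theta)=\Tr(G_2G_2^*)$ in case (A) and $\Gamma(\theta)=\nm{\theta}_{L^2}^2$ in case (M). Solutions are global in time, adapted to $(\mathcal F_t)$, and analytically weak; see Definition \ref{def}.

\begin{theorem}\label{thm1}
Assume \eqref{range} and either \textup{(A)} or \textup{(M)}. There is $\gamma\in(0,1)$ with the following property. Let $\uin\in C^\infty\cap L^2_\sigma$ and $\thin\in H^2\cap\mathring L^2$ be deterministic, and let $T>0$, $K>0$, $\kappa\in(0,1)$. Then there are a solution $(u,\theta)$ of \eqref{sys} on $[0,\infty)$ starting from $(\uin,\thin)$ and a bounded, a.s.\ positive stopping time $\ft$ with $\mathbf P(\ft\ge T)>\kappa$ such that:
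\begin{enumerate}
\item[(i)] for all $t>0$ and $p\in[1,\infty)$, the paths of $u$ and $\theta$ are continuous in $H^\gamma$ and $L^p$ respectively, and
\begin{equation}\label{size}
\nm{u}_{C_tH^\gamma}+\nm{\theta}_{C_tL^p}+\nm{\nabla\theta}_{L^2_tL^2}
\end{equation}
has finite moments of all orders;
\item[(ii)] at $t=\ft$, the quantity \eqref{size} is a.s.\ bounded by a deterministic constant;
\item[(iii)] for all $t\ge0$,
\begin{equation}\label{energy}
\EE\Big[\nm{\theta(t\wedge\ft)}_{L^2}^2+2\int_0^{t\wedge\ft}\nm{\nabla\theta}_{L^2}^2\,d\tau\Big]
=\nm{\thin}_{L^2}^2+\EE\int_0^{t\wedge\ft}\Gamma(\theta)\,d\tau;
\end{equation}
\item[(iv)] $\nm{u(T)}_{L^2}>K$ on $\{\ft\ge T\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Under the same hypotheses, for every such $(\uin,\thin)$ and every $T>0$ there are infinitely many solutions starting from $(\uin,\thin)$ that satisfy \textup{(i)} and for which the laws of $u(T)$ are pairwise different. In particular, uniqueness in law fails for \eqref{sys} on $[0,T]$ and on $[0,\infty)$.
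\end{theorem}

\begin{remark}
These statements contain Theorems 2.1--2.4 of \cite{Y21}. There $m>\frac{13}{20}$ is required when $n=3$, the trace condition on $G_1$ is at least as strong as ours, and $\uin$ is an output of the construction. Since our data are fixed before $K$ is chosen, (iv) gives the lower bounds of \cite{Y21} upon replacing $K$ by
\[
Ke^{T}\Big(1+\nm{\uin}_{L^2}+\nm{\thin}_{L^2}+\sum_{k=1}^2\sqrt{\Tr(G_kG_k^*)}\Big),
\]
with the traces omitted in case (M).

Non-uniqueness also holds in the classes of \cite[Def.~4.1 and 5.1]{Y21}. Indeed, the stochastic integrals in \eqref{sys} are continuous square-integrable martingales with the required quadratic variations, and they are determined by the past of $(u,\theta)$. The moment condition in those definitions follows from (i), with constants that can be taken common to any two of our solutions. Hence the law of $(u,\theta)$ is a martingale solution in case (A), and the law of $(u,\theta,B_1,B_2)$ is a probabilistically weak solution in case (M).
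\end{remark}

\begin{remark}
Four choices make the proof short.
\begin{enumerate}
\item The stress is truncated at a level that grows along the iteration. Every step then makes sense for all times and all paths, and the truncation is inactive from a random index on. This replaces the theory of martingale solutions, their stability and gluing, the Galerkin comparison and Cherny's theorem. It also removes all inductive moment estimates.
\item The only unknown of the iteration is the velocity. Temperature and stress are functions of it, and the effect of a perturbation on the temperature is controlled by one energy estimate.
\item We mollify only the square roots of the coefficients of the stress. The velocity and the noise are not mollified, so there are no commutators, and no composition is ever differentiated.
\item The jets are thin needles that move according to a random clock. The clock absorbs the multiplicative noise exactly. Needles in different directions overlap very little, so they need not be disjoint, and one family serves for $n=2$ and $n=3$.
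\end{enumerate}
\end{remark}

\begin{remark}
The mechanism of cancellation is not ours. The temporal corrector is due to \cite{BV19}, intermittent jets to \cite{BCV22}, and planar jets to \cite{BC21,CL23}; those of \cite{CL23} have variable speed. Small overlaps are tolerated for planar Mikado flows in \cite{CL22}. Estimate \eqref{osc} is a form of the oscillation lemmas in \cite{MS18}. Solving the temperature equation exactly at each step is taken from \cite{LTZ20,Y21}. The reduction to a random PDE and the one-sided mollification in time follow \cite{HZZ24}. A random time change for multiplicative noise appears in \cite{HZZ23b}, and step-dependent cut-offs of the noise in \cite{LZ24}. Comparing convex integration solutions with one another is as in \cite{HZZ23}. No result of these papers is used below.
\end{remark}

\section{Notations and preliminaries}
For a Banach space $Z$, the norms of $C_tZ$, $C_t^\nu Z$ and $L^2_tZ$ are taken over $[0,t]$. H\"older norms include the supremum norm. We set
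\[
\nm{v}_{X_t}=\nm{v}_{C^{1/3}_tH^2}+\nm{\partial_tv}_{C^{1/3}_tH^2},\qquad
\nm{f}_{Y_t}=\nm{f}_{C_tL^2}+\nm{\nabla f}_{L^2_tL^2},
\]
and let $X$ be the space of $v:[0,\infty)\to H^2\cap L^2_\sigma$ with $\nm{v}_{X_t}<\infty$ for all $t$. We write $\partial_\xi=\xi\cdot\nabla$, and use the convention $\dv(f\,\xi\otimes\eta)=\xi\,\partial_\eta f$ for constant vectors $\xi,\eta$.

Constants implicit in $\lesssim$ depend only on $n,m,s$ and on the Lebesgue exponents and orders of differentiation involved. The letter $c$ denotes an exponent that depends only on $n,m,s$ and may grow from line to line. Powers of quantities that are at least $2$ absorb constants. We fix
\[
\eps=\min\big\{\tfrac13,\ \tfrac{n+2}{2}-2m\big\}>0.
\]

Let $\PP$ be the orthogonal projection onto $L^2_\sigma$, and put $\mathcal Rf=(\nabla+\nabla^T)\Delta^{-1}\PP f$. This is a symmetric matrix field with $\dv\mathcal Rf=\PP f$, and $\mathcal R$ maps $H^{\eps-1}$ to $H^\eps$. For $1<p<\infty$ let $W^{-1,p}$ be the dual of $W^{1,p'}$. By Mikhlin's multiplier theorem, $\PP$ is bounded on $L^p$ and
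\begin{equation}\label{CZ}
\nm{\mathcal Rf}_{L^p}\lesssim\nm{f}_{W^{-1,p}}.
\end{equation}
The number $k=\frac n2-\eps$ satisfies $k\ge2m-1$ and $0<k<2$. So the same theorem and interpolation give
\begin{equation}\label{frac}
\nm{(-\Delta)^mf}_{W^{-1,p}}\lesssim\nm{f}_{L^p}^{1-k/2}\nm{f}_{W^{2,p}}^{k/2}.
\end{equation}
We also use that $H^1\subset L^6$, and that $H^s$ is an algebra embedded in $L^\infty$.

Finally we recall It\^o's formula for the square of the norm \cite[Thm.~4.2.5]{LR15}. Let $d\theta=f\,dt+\Phi\,dB$ with $\theta(0)\in L^2$ deterministic and $B$ a cylindrical Wiener process. Suppose that $\theta,f,\Phi$ are progressively measurable and square integrable on $\Omega\times(0,t)$, with values in $H^1$, in $H^{-1}$, and in the Hilbert--Schmidt operators into $L^2$, respectively. Then
\begin{equation}\label{ito}
d\nm{\theta}_{L^2}^2=\big(2\langle f,\theta\rangle+\nm{\Phi}_{HS}^2\big)\,dt+2\langle\theta,\Phi\,dB\rangle.
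\end{equation}

\section{Proofs of Theorems \ref{thm1}--\ref{thm2}}

\begin{define}\label{def}
A \emph{solution} of \eqref{sys} is an $(\mathcal F_t)$-adapted process $(u,\theta)$ with paths in $C([0,\infty);L^2_\sigma\times\mathring L^2)$ for which \eqref{sysu} and \eqref{syst}, integrated in time, hold a.s.\ when tested with smooth divergence-free fields and smooth functions, respectively.
\end{define}

\begin{proof}[Proof of Theorem \ref{thm2} assuming Theorem \ref{thm1}]
Suppose that solutions with velocities $u_1,\dots,u_j$ have been found. Choose $K$ such that $\mathbf P(\nm{u_i(T)}_{L^2}>K)<\frac12$ for all $i\le j$. Theorem \ref{thm1} with $\kappa=\frac12$ gives a solution with the same initial data and $\mathbf P(\nm{u(T)}_{L^2}>K)>\frac12$. The law of $u(T)$ is therefore new.
\end{proof}

We now fix $(\uin,\thin)$ and remove the stochastic integrals. Define
\begin{align*}
\text{(A):}\quad&\alpha=\beta=1,&&z=B_1,&&\zeta(t)=e^{t\Delta}\thin+\int_0^te^{(t-\tau)\Delta}\,dB_2(\tau);\\
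\text{(M):}\quad&\alpha=e^{B_1-t/2},\quad\beta=e^{B_2-t/2},&&z=0,&&\zeta(t)=e^{t\Delta}\thin.
\end{align*}
Put $u=\alpha(v+z)$ and $\theta=\beta(\Theta+\zeta)$. By It\^o's product rule, an adapted pair $(u,\theta)$ solves \eqref{sys} with the given data if, in the weak sense,
\begin{align}
&\alpha^{-1}\big(\partial_tv+(-\Delta)^m(v+z)\big)+\PP\dv\big((v+z)\otimes(v+z)\big)-\alpha^{-2}\PP(\theta e^n)=0,\label{veq}\\
&\partial_t\Theta-\Delta\Theta+\alpha(v+z)\cdot\nabla(\Theta+\zeta)=0,\qquad\Theta(0)=0,\label{teq}
\end{align}
and $v(0)=\uin$. The noise enters our estimates only through
\[
N(t)=2+t+\nm{\alpha}_{C_t^{1/3}}+\nm{\alpha^{-1}}_{C_t^{1/3}}+\nm{\beta}_{C_t^{1/3}}
+\nm{z}_{C_t^{1/3}H^s}+\nm{\zeta}_{C_t^{1/3}L^2}+\nm{\zeta}_{C_tH^2}.
\]

\begin{proposition}\label{noise}
The process $N$ is adapted, non-decreasing and a.s.\ continuous. The value $N(0)$ is deterministic, and $N(t)$ has finite moments of all orders for each $t$.
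\end{proposition}

The proof is in Subsection \ref{app:noise}. Unless expectations appear, we argue from now on for a fixed path on which $N$ is finite. For $v\in X$ we write
\[
D=D(v,t)=N(t)+\nm{v}_{X_t}.
\]

\begin{proposition}\label{temp}
For each $v\in X$, equation \eqref{teq} has a unique solution $\Theta_v$ such that $\Theta_v\in L^2_tH^2$ and $\partial_t\Theta_v\in L^2_tL^2$ for all $t$. The function $\theta_v=\beta(\Theta_v+\zeta)$ has mean zero, and it is adapted if $v$ is. For $w\in X$ and $p<\infty$,
\begin{align}
\nm{\theta_v}_{C_t^{1/3}L^2}&\le D^c,\label{t1}\\
\nm{\theta_{v+w}-\theta_v}_{Y_t}&\le D^c\nm{w}_{C_tL^{3/2}},\label{t2}\\
\nm{\theta_v}_{C_tL^p}+\nm{\theta_v}_{Y_t}&\le C_{p,t}\big(N(t)+\nm{v}_{C_tL^2}\big)^4,\label{t3}
\end{align}
where $D=D(v,t)$, and $C_{p,t}$ is deterministic and non-decreasing in $t$.
\end{proposition}

The proof consists of energy estimates and is in Subsection \ref{app:temp}.

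For $v\in X$, let $\cE(v)$ be the left side of \eqref{veq} with $\theta=\theta_v$, and define the \emph{Reynolds stress}
\[
R(v)=\mathcal R\,\cE(v),\qquad\text{so that}\qquad\dv R(v)=\cE(v).
\]
Since $s-2m>\eps-1$ and $H^s$ is an algebra, \eqref{t1} shows that every term of $\cE(v)$ is bounded by $D^c$ in $C_t^{1/3}H^{\eps-1}$. Hence
\begin{equation}\label{Rreg}
\nm{R(v)}_{C_t^{1/3}H^\eps}\le D^c.
\end{equation}
We call $v\in X$ \emph{admissible} if $v(0)=\uin$ and $\cE(v)$ vanishes at $t=0$. The following step places no smallness condition on the stress or on the noise.

\begin{proposition}\label{step}
There is $c_0=c_0(n,m,s)\ge1$ with the following property. For every admissible $v$ and every integer $\lambda\ge2$ there is $w\in X$ such that $v+w$ is admissible and, for all $t\ge0$,
\begin{gather}
\nm{w}_{C_tL^{3/2}}\lesssim\lambda^{-1},\qquad\nm{w}_{X_t}\le\lambda^{c_0}N(t)^2,\label{s1}\\
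\nm{w}_{C_tL^2}\lesssim\nm{R(v)}_{C_tL^1}^{1/2}+\lambda^{-1},\label{s2}\\
\nm{R(v+w)}_{C_tL^1}+\nm{\theta_{v+w}-\theta_v}_{Y_t}\le D(v,t)^{c_0}\lambda^{-\eps/2}.\label{s3}
\end{gather}
If $v$ is adapted, then so is $w$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1} assuming Proposition \ref{step}]
\emph{The iteration.} Let $h=\sin(x^2)e^1$, where $x^2$ is the second coordinate, and let $A>0$ be a number to be chosen at the end. Set
\[
v_0(t)=\uin+t\big[\PP\big(\thin e^n-\dv(\uin\otimes\uin)\big)-(-\Delta)^m\uin\big]+At^2h.
\]
At $t=0$ we have $\alpha=1$, $z=0$ and $\theta_{v_0}=\thin$, so $v_0$ is admissible. Fix an integer $b$ with $b\eps/2\ge c_0(c_0+3)+2$, and put
\[
\lambda_q=2^{b^q},\qquad\gamma=(c_0b^2+3)^{-1}.
\]
For $q\ge1$ let $v_q=v_{q-1}+w_q$, where $w_q$ is given by Proposition \ref{step} for $v_{q-1}$ and $\lambda_q$. Write $\theta_q=\theta_{v_q}$. All these processes are adapted and defined on $[0,\infty)$.

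\emph{Convergence.} Fix $t$ and a path, and let $M=N(t)+\nm{v_0}_{X_t}$. By \eqref{s1}, for all $q\ge0$,
\begin{equation}\label{Dq}
D(v_q,t)\le M^2(1+q)\lambda_q^{c_0}\le M^2\lambda_q^{c_0+1}.
\end{equation}
Let $q_0\ge0$ be the first index with $\lambda_{q_0}\ge M$. Then $\lambda_{q_0}\le M^b$. For $q\ge q_0$ we have $D(v_q,t)\le\lambda_q^{c_0+3}$, so \eqref{s3} and the choice of $b$ give
\begin{equation}\label{small}
\nm{R(v_{q+1})}_{C_tL^1}+\nm{\theta_{q+1}-\theta_q}_{Y_t}\le\lambda_q^{-2}.
\end{equation}
By \eqref{s2} and \eqref{s1}, it follows that $\nm{w_{q+2}}_{C_tL^2}\lesssim\lambda_q^{-1}$ and $\nm{w_{q+2}}_{C_tH^2}\le\lambda_q^{c_0b^2+2}$. Interpolating,
\[
\nm{w_{q+2}}_{C_tH^\gamma}\lesssim\lambda_q^{-1+\frac\gamma2(c_0b^2+3)}=\lambda_q^{-1/2}\qquad(q\ge q_0).
\]
Thus $v_q$ converges in $C_tH^\gamma$ to some $v$, and $\theta_q$ converges in $Y_t$ to some $\theta$. We use \eqref{Dq} for $q\le q_0+1$ and the last display for the remaining increments. Together with \eqref{t3}, this gives
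\begin{equation}\label{bound}
\sup_q\nm{v_q}_{C_tH^\gamma}\le M^c,\qquad
\sup_q\big(\nm{\theta_q}_{C_tL^p}+\nm{\theta_q}_{Y_t}\big)\le C_{p,t}M^c.
\end{equation}
By interpolation, $\theta_q\to\theta$ also in $C_tL^p$ for every $p<\infty$.

The convergence in $C_tL^2$ allows us to pass to the limit in the weak forms of \eqref{teq} and of $\cE(v_q)=\dv R(v_q)$. By \eqref{small} the limits are \eqref{teq} and \eqref{veq}. Hence $u=\alpha(v+z)$ and $\theta$ form a solution starting from $(\uin,\thin)$. Since $M$ has all moments, \eqref{bound} proves (i).

\emph{The stopping time.} Choose $L>N(0)$ with $\mathbf P(N(T)<L)>\kappa$, and set
\[
\ft=\inf\{t\ge0:N(t)\ge L\}.
\]
By Proposition \ref{noise}, this is a stopping time with $0<\ft\le L$ and $\mathbf P(\ft\ge T)>\kappa$. It does not depend on $A$. At $t=\ft$ we have $M\le L+\nm{v_0}_{X_L}$, so \eqref{bound} proves (ii).

\emph{The energy identity.} The process $\theta_q$ solves \eqref{syst} with the divergence-free velocity $u_q=\alpha(v_q+z)$. By \eqref{Dq}, $\nm{u_q}_{C_tL^\infty}$ has all moments. So \eqref{ito} applies to $\theta_q$, and the transport term drops out. By \eqref{bound} the stochastic integral is a martingale, which gives \eqref{energy} for $\theta_q$. Dominated convergence, again by \eqref{bound}, proves (iii).

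\emph{Growth.} By \eqref{s1}, $\nm{v(T)-v_0(T)}_{L^{3/2}}\lesssim\sum_q\lambda_q^{-1}\lesssim1$, whatever the path and the value of $A$. On $\{\ft\ge T\}$ we have $\alpha(T)\ge L^{-1}$ and $\nm{z(T)}_{H^s}\le L$. On this event, therefore,
\[
\nm{u(T)}_{L^2}\gtrsim\nm{u(T)}_{L^{3/2}}\ge L^{-1}\big(AT^2\nm{h}_{L^{3/2}}-C\big),
\]
where $C$ is deterministic and independent of $A$. Taking $A$ large proves (iv).
\end{proof}

\subsection{Convex integration to prove Proposition \ref{step}}
Write $R=R(v)$ and $D=D(v,t)$. Sums run over the finite set $\Xi$ of unit vectors from Subsection \ref{app:jets}. We drop the index $\xi$ when no confusion can arise. Spatial norms are estimated uniformly on $[0,t]$.

\subsubsection{Choice of parameters}
Set
\[
\sigma=\lambda^{16},\qquad r=\sigma^{-4/\eps},\qquad V=\sigma^{n+2}r^n,\qquad\mu=\sigma V^{-1/2}.
\]
The jets will have spacing of order $\sigma^{-1}$, thickness $r$, length $\sigma^2r$, volume fraction of order $V$, and speed $\mu\alpha(t)$. Define $p^*\in(1,2)$ by $1-1/p^*=\eps/(64n)$. Since $\eps\le\frac13$ and $V\ge r^n$,
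\begin{equation}\label{par}
r\le\sigma^{-12},\qquad V\le\sigma^{-6},\qquad r^{\eps-n/2}V^{1/2}=\sigma^{\frac{n+2}2-4}\le\sigma^{-1},\qquad V^{1/p^*-1}\le\lambda.
\end{equation}

\subsubsection{Mollification}
Extend $R$ by zero to negative times. Because $R(0)=0$, the bound \eqref{Rreg} holds on $(-\infty,t]$. Let $\varrho\ge0$ be smooth, of mass one and supported in $(0,1)\times\{|x|<1\}$, and put $\varrho_\lambda=\lambda^{n+1}\varrho(\lambda\,\cdot)$. With $g_\xi$ from Lemma \ref{geo}, define
\[
\bar R(\tau)=\frac{R(\tau)}{\max\{1,\lambda^{-1}\nm{R(\tau)}_{L^1}\}},\qquad a_\xi=g_\xi(\bar R)*\varrho_\lambda,
\]
where the convolution is in time and space. The amplitude $a_\xi$ is smooth and vanishes for nonpositive times. Its restriction to $[0,t]$ depends continuously on that of $R$, and on nothing else.

We have $\nm{g_\xi(\bar R)}_{L^2}^2\lesssim\min\{\lambda,\nm{R}_{L^1}\}$. Young's inequality gives
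\begin{equation}\label{a1}
\nm{a}_{C_tL^2}\lesssim\nm{R}_{C_tL^1}^{1/2},\qquad
\nm{\nabla_{t,x}^ja}_{L^\infty}\lesssim\lambda^{j+\frac{n+1}2}\le\lambda^{j+2}\quad(j\ge0).
\end{equation}
In particular, for all times and all paths,
\begin{equation}\label{a2}
\nm{a}_{C^3_{t,x}}+\nm{a^2}_{C^3_{t,x}}\lesssim\lambda^7.
\end{equation}

Next, $1-1/\max\{1,y\}\le y$ for $y\ge0$, so $\nm{\bar R-R}_{L^2}\le\lambda^{-1}\nm{R}_{L^1}\nm{R}_{L^2}$. Combining this with \eqref{Rreg}, we find for $t'\le t$, $0\le\tau\le\lambda^{-1}$ and $|y|\le\lambda^{-1}$ that
\[
\nm{\bar R(t'-\tau,\cdot-y)-R(t',\cdot)}_{L^2}\le D^c\lambda^{-\eps}.
\]
By Lemma \ref{geo}, $\nm{g_\xi(S)-g_\xi(S')}_{L^4}^2\lesssim\nm{S-S'}_{L^2}$ for any two matrix fields. Minkowski's inequality now gives $\nm{a_\xi-g_\xi(R)}_{L^4}\le D^c\lambda^{-\eps/2}$. Since also $\nm{g_\xi(R)}_{L^4}\le D^c$, we obtain
\begin{equation}\label{a3}
\nm{a_\xi^2-g_\xi(R)^2}_{L^2}\le D^c\lambda^{-\eps/2}.
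\end{equation}

\subsubsection{Perturbation}
Let $\eta=\eta_\xi\perp\xi$ and $\Psi_\xi^\circ$ be as in Subsection \ref{app:jets}. Introduce the clock $\chi(t)=\int_0^t\alpha\,d\tau$, and set
\[
\Psi_\xi(t,x)=\Psi^\circ_\xi\big(x-\mu\chi(t)\xi\big),\qquad\phi_\xi=\partial_\eta\Psi_\xi.
\]
Then
\begin{equation}\label{travel}
\alpha^{-1}\partial_t\Psi_\xi=-\mu\,\partial_\xi\Psi_\xi,\qquad\alpha^{-1}\partial_t\phi_\xi=-\mu\,\partial_\xi\phi_\xi.
\end{equation}
We define
\begin{equation}\label{w}
w=\dv Q+\mu^{-1}\PP\sum_\xi a_\xi^2\phi_\xi^2\,\xi,\qquad
Q=\sum_\xi a_\xi\Psi_\xi\,(\xi\otimes\eta-\eta\otimes\xi).
\end{equation}
As $Q$ is skew-symmetric, $w$ is divergence-free and has mean zero. It is adapted if $v$ is. Moreover $w=\partial_tw=0$ at $t=0$. Once we know that $w\in X$, it follows that $v+w$ is admissible.

The principal part of $w$ is $W=\sum_\xi a_\xi\phi_\xi\,\xi$, and
\[
w-W=\sum_\xi\big[(\xi\,\partial_\eta a-\eta\,\partial_\xi a)\Psi-a\,\eta\,\partial_\xi\Psi+\mu^{-1}\PP(a^2\phi^2\xi)\big].
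\]
Note that $\mu^{-1}V^{1/p-1}=\sigma^{-1}V^{1/p-1/2}$. So \eqref{a2}, \eqref{jet} and \eqref{par} give, for $1<p<\infty$,
\begin{equation}\label{wp}
\nm{W}_{L^p}+\nm{w}_{L^p}+\sigma\nm{w-W}_{L^p}+r^2\nm{w}_{W^{2,p}}\lesssim\lambda^7V^{1/p-1/2}.
\end{equation}
For $p=\frac32$ this yields $\nm{w}_{L^{3/2}}\lesssim\lambda^7V^{1/6}\le\lambda^{-9}$, which is the first half of \eqref{s1}. By \eqref{osc} with $p=1$ and $f=a^2$,
\[
\nm{a\phi}_{L^2}^2-\nm{a}_{L^2}^2\lesssim\sigma^{-1}\lambda^7=\lambda^{-9}.
\]
Together with \eqref{a1} and $\nm{w-W}_{L^2}\lesssim\lambda^{-9}$, this proves \eqref{s2}.

For the second half of \eqref{s1}, write $w(t)=\tilde w(t,\chi(t))$, where $\tilde w(t,y)$ is given by \eqref{w} with the clock replaced by a free variable $y\in\R$. All parameters are fixed powers of $\lambda$. So by \eqref{a1} and \eqref{jet}, the map $\tilde w:\R^2\to H^2$ and its derivatives up to order two are bounded by $\lambda^c$. The curve $(t,\chi(t))$ has Lipschitz constant at most $N(t)$ on $[0,t]$. Along it, $\tilde w$, $\partial_t\tilde w$ and $\partial_y\tilde w$ are therefore bounded by $\lambda^cN(t)$ in $C_t^{1/3}H^2$. Since $\partial_tw=\partial_t\tilde w+\alpha\,\partial_y\tilde w$, we get $\nm{w}_{X_t}\le\lambda^cN(t)^2$.

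Finally, \eqref{t2} and \eqref{s1} give
\begin{equation}\label{dth}
\nm{\theta_{v+w}-\theta_v}_{Y_t}\le D^c\lambda^{-1}.
\end{equation}

\subsubsection{Reynolds stress}
Let $U=v+z$. By the definition of $\cE$,
\begin{align*}
\cE(v+w)=\cE(v)&+\alpha^{-1}\partial_tw+\PP\dv(w\otimes w+U\otimes w+w\otimes U)\\
&+\alpha^{-1}(-\Delta)^mw-\alpha^{-2}\PP\big((\theta_{v+w}-\theta_v)e^n\big).
\end{align*}
Two identities produce the cancellation. First, by Lemma \ref{geo} and because $\PP$ annihilates gradients,
\[
\cE(v)=\PP\dv R=-\PP\dv\sum_\xi g_\xi(R)^2\,\xi\otimes\xi.
\]
Second, by \eqref{travel},
\[
(\mu\alpha)^{-1}\partial_t(a^2\phi^2)\,\xi+\dv(a^2\phi^2\,\xi\otimes\xi)
=\dv(a^2\,\xi\otimes\xi)+\big[(\phi^2-1)\partial_\xi a^2+(\mu\alpha)^{-1}\phi^2\partial_ta^2\big]\xi.
\]
Consequently
\[
\cE(v+w)=\PP\big[\dv(S_{\rm mol}+S_{\rm cor}+S_{\rm lin})+f_{\rm osc}+f_{\rm lin}\big],
\]
where
\begin{align*}
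S_{\rm mol}&=\sum_\xi\big(a_\xi^2-g_\xi(R)^2\big)\,\xi\otimes\xi,\\
S_{\rm cor}&=w\otimes w-W\otimes W+\sum_{\xi\ne\xi'}a_\xi a_{\xi'}\phi_\xi\phi_{\xi'}\,\xi\otimes\xi',\\
S_{\rm lin}&=U\otimes w+w\otimes U+\alpha^{-1}\partial_tQ,\\
f_{\rm osc}&=\sum_\xi\big[(\phi_\xi^2-1)\partial_\xi a_\xi^2+(\mu\alpha)^{-1}\phi_\xi^2\,\partial_ta_\xi^2\big]\xi,\\
f_{\rm lin}&=\alpha^{-1}(-\Delta)^mw-\alpha^{-2}(\theta_{v+w}-\theta_v)e^n.
\end{align*}
By \eqref{CZ}, it suffices to bound the matrices in $L^{p^*}$ and the vectors in $W^{-1,p^*}$. The matrix $S_{\rm mol}$ is bounded by \eqref{a3}, and the temperature term by \eqref{dth}. We compare the other terms with
\[
\delta=\lambda^{14}\sigma^{-1}V^{1/p^*-1},
\]
which is at most $\lambda^{-1}$ by \eqref{par}.

H\"older's inequality, \eqref{wp} with $p=2p^*$, and \eqref{overlap} give
\[
\nm{S_{\rm cor}}_{L^{p^*}}\lesssim\lambda^{14}\big(\sigma^{-1}+\sigma^{-2/p^*}\big)V^{1/p^*-1}\lesssim\delta.
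\]
By \eqref{travel}, $\alpha^{-1}\partial_t(a\Psi)=\alpha^{-1}\Psi\,\partial_ta-\mu a\,\partial_\xi\Psi$. Also $\nm{U}_{L^\infty}\lesssim D$. So \eqref{wp} and \eqref{jet} give
\[
\nm{S_{\rm lin}}_{L^{p^*}}\lesssim D\lambda^7(1+\mu\sigma^{-2})V^{1/p^*-1/2}
=D\lambda^7(V^{1/2}+\sigma^{-1})V^{1/p^*-1}\lesssim D\delta.
\]
We pair the first part of $f_{\rm osc}$ with a test field $\varphi$ and apply \eqref{osc} to $f=(\varphi\cdot\xi)\,\partial_\xi a^2$. For the second part we use \eqref{jet}. This yields
\[
\nm{f_{\rm osc}}_{W^{-1,p^*}}\lesssim\lambda^7(\sigma^{-1}+D\mu^{-1})V^{1/p^*-1}\lesssim D\delta.
\]
Lastly, by \eqref{frac}, \eqref{wp} and \eqref{par},
\[
\nm{(-\Delta)^mw}_{W^{-1,p^*}}\lesssim\lambda^7\,r^{\eps-n/2}V^{1/2}\,V^{1/p^*-1}\le\delta.
\]
Adding these bounds gives $\nm{R(v+w)}_{C_tL^1}\le D^c\lambda^{-\eps/2}$. With \eqref{dth}, this proves \eqref{s3} and completes the proof of Proposition \ref{step}.\qed

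\section{Appendix}

\subsection{Preliminaries needed for convex integration}\label{app:jets}
Let
\[
\Xi=\{e^i:1\le i\le n\}\cup\{(e^i\pm e^j)/\sqrt2:1\le i<j\le n\}.
\]
No two of these unit vectors are parallel.

\begin{lemma}\label{geo}
There are real functions $g_\xi$, $\xi\in\Xi$, on the symmetric $n\times n$ matrices such that $g_\xi(0)=0$, $|g_\xi(S)-g_\xi(S')|^2\lesssim|S-S'|$, and $S+\sum_\xi g_\xi(S)^2\,\xi\otimes\xi$ is a multiple of the identity for every $S$.
\end{lemma}

\begin{proof}
The matrices $\xi\otimes\xi$ span the symmetric matrices, so $S=\sum_\xi\ell_\xi(S)\,\xi\otimes\xi$ for suitable linear functionals $\ell_\xi$. Also $\sum_\xi\xi\otimes\xi=n\,\mathrm{Id}$. Take $g_\xi=(\max_{\xi'}\ell_{\xi'}-\ell_\xi)^{1/2}$, which is the square root of a nonnegative Lipschitz function.
\end{proof}

Complete each $\xi\in\Xi$ to an orthonormal basis whose second vector is called $\eta=\eta_\xi$. Let $x'\in\R^{n-1}$ collect the coordinates of $x$ in this basis other than $x\cdot\xi$. Fix a smooth function $\psi$ supported in the unit ball of $\R^n$ with $\int(\partial_2\psi)^2=(2\pi)^n$. For $\sigma\in\mathbb N$, $0<r\le\sigma^{-3}$ and $V=\sigma^{n+2}r^n$, set
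\[
\Psi_\xi^\circ(x)=rV^{-1/2}\sum_{k\in(2\pi/\sigma)\mathbb Z^n}\psi\Big(\frac{(x-k)\cdot\xi}{\sigma^2r},\frac{(x-k)'}{r}\Big).
\]

\begin{lemma}\label{jets}
For each $\xi\in\Xi$, let $\Psi_\xi$ be any translate of $\Psi_\xi^\circ$, and let $\phi_\xi=\partial_\eta\Psi_\xi$. For $1\le p\le\infty$, $j\ge0$ and $\xi\ne\xi'$,
\begin{gather}
r^{j-1}\nm{\nabla^j\Psi_\xi}_{L^p}+\sigma^2\nm{\partial_\xi\Psi_\xi}_{L^p}+r^jV^{1/2}\nm{\nabla^j(\phi_\xi^2)}_{L^p}\lesssim V^{1/p-1/2},\label{jet}\\
\nm{\phi_\xi\phi_{\xi'}}_{L^p}\lesssim\sigma^{-2/p}V^{1/p-1},\label{overlap}\\
\Big|\int_{\T^n}(\phi_\xi^2-1)f\,dx\Big|\lesssim\sigma^{-1}V^{1/p-1}\nm{\nabla f}_{L^{p'}}\qquad(f\in W^{1,p'}).\label{osc}
\end{gather}
\end{lemma}

\begin{proof}
Each summand is supported in a needle of volume $\lesssim\sigma^2r^n$. The needle lies in a cylinder of radius $r$ parallel to $\xi$, and in a ball of radius $\sigma^2r\le\sigma^{-1}$. The torus contains $\sigma^n$ such needles, and they are disjoint. So the support of $\Psi_\xi$ has measure $\lesssim V$, and \eqref{jet} follows from the pointwise bounds given by the chain rule.

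The centres of the needles of one family are at least $2\pi/\sigma>4/\sigma$ apart. Hence a needle of direction $\xi$ meets at most one needle of direction $\xi'$. Two cylinders of radius $r$ with these non-parallel directions intersect in a set of measure $\lesssim r^n$. Thus $\phi_\xi\phi_{\xi'}$ is supported in a set of measure $\lesssim\sigma^nr^n=\sigma^{-2}V$, and it is $\lesssim V^{-1}$ there. This is \eqref{overlap}.

The integral of $\phi_\xi^2$ over a period cube of side $2\pi/\sigma$ equals $V^{-1}\sigma^2r^n(2\pi)^n=(2\pi/\sigma)^n$. So $\phi_\xi^2-1$ has mean zero on each such cube. Divide $\T^n$ into these cubes and subtract from $f$ its average on each of them. H\"older's and Poincar\'e's inequalities bound the left side of \eqref{osc} by a multiple of $\sigma^{-1}\nm{\phi_\xi^2-1}_{L^p}\nm{\nabla f}_{L^{p'}}$. Finally $\nm{\phi_\xi^2-1}_{L^p}\lesssim V^{1/p-1}$, by \eqref{jet} and $V\le1$.
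\end{proof}

\subsection{Proof of Proposition \ref{noise}}\label{app:noise}
We use Kolmogorov's criterion \cite[Thm.~3.3]{DZ14} together with the equivalence of Gaussian moments, in the following form. Let $Z$ be a centred Gaussian process in a Hilbert space $H$ with $Z(0)=0$ and $\EE\nm{Z(t)-Z(t')}_H^2\le C|t-t'|^{2\nu}$. Then $Z$ has a version for which $\nm{Z}_{C_t^{\nu'}H}$ has all moments, for every $\nu'<\nu$.

In case (A) this applies to $z=B_1$ with $H=H^s$ and $\nu=\frac12$. Let $Z$ be the stochastic convolution in $\zeta$, and write $\EE|\hat B_2(t,k)|^2=t\rho_k$, so that $\sum_{k\neq0}|k|^{2s}\rho_k<\infty$. It\^o's isometry gives
\[
\EE|\hat Z(t,k)-\hat Z(t',k)|^2\le2\rho_k\min\{|t-t'|,|k|^{-2}\}\le2\rho_k|t-t'|^{s-1}|k|^{2s-4},
\]
where we used $1<s\le2$. So the criterion applies to $Z$ with $H=L^2$, $\nu=\frac12$, and with $H=H^2$, $\nu=\frac{s-1}2$.

In case (M) the criterion applies to $B_1$ and $B_2$, and $\nm{B_k}_{C_t}$ has all exponential moments by the reflection principle. We then use $\nm{e^f}_{C_t^{2/5}}\le e^{\nm{f}_{C_t}}(1+\nm{f}_{C_t^{2/5}})$.

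In both cases $e^{t\Delta}\thin$ is continuous in $H^2$ and Lipschitz in $L^2$. Thus $N(t)$ has all moments, and this remains true with $\frac25$ in place of $\frac13$. The extra regularity makes the $C_t^{1/3}$ norms continuous functions of $t\ge0$. The other assertions are immediate from the definition of $N$.\qed

\subsection{Proof of Proposition \ref{temp}}\label{app:temp}
The field $u=\alpha(v+z)$ is divergence-free and $\nm{u}_{C_tL^\infty}\le D^c$. So \eqref{teq} is a linear heat equation with bounded drift and a source in $C_tL^2$. The Galerkin method, with the estimates below, gives a unique solution $\Theta=\Theta_v$ in the stated class. It has mean zero and is continuous in $H^1$.

Testing with $\Theta$ gives $\frac12\frac{d}{dt}\nm{\Theta}_{L^2}^2+\nm{\nabla\Theta}_{L^2}^2=\langle\zeta u,\nabla\Theta\rangle$, and hence
\begin{equation}\label{en}
\nm{\Theta}_{Y_t}\lesssim t^{1/2}\nm{\zeta}_{C_tH^2}\nm{u}_{C_tL^2}.
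\end{equation}
Therefore $\nm{u\cdot\nabla(\Theta+\zeta)}_{L^2_tL^2}\le D^c$. Testing with $-\Delta\Theta$ and then using the equation,
\begin{equation}\label{maxreg}
\nm{\Theta}_{L^2_tH^2}+\nm{\partial_t\Theta}_{L^2_tL^2}\le D^c.
\end{equation}
This bounds $\Theta$ in $C_t^{1/2}L^2$ and proves \eqref{t1}.

The difference $\vartheta=\Theta_{v+w}-\Theta$ has mean zero, vanishes at $t=0$, and solves
\[
\partial_t\vartheta-\Delta\vartheta+(u+\alpha w)\cdot\nabla\vartheta=-\alpha w\cdot\nabla(\Theta+\zeta).
\]
When we test with $\vartheta$ the drift drops out, and
\begin{align*}
\tfrac12\tfrac d{dt}\nm{\vartheta}_{L^2}^2+\nm{\nabla\vartheta}_{L^2}^2
&\le\alpha\nm{w}_{L^{3/2}}\nm{\nabla(\Theta+\zeta)}_{L^6}\nm{\vartheta}_{L^6}\\
&\lesssim\alpha\nm{w}_{L^{3/2}}\nm{\Theta+\zeta}_{H^2}\nm{\nabla\vartheta}_{L^2}.
\end{align*}
Young's inequality and \eqref{maxreg} prove \eqref{t2}. The same computation and \eqref{en} show that $\Theta|_{[0,t]}$ depends continuously on $(u,\zeta)\in C_tL^\infty\times C_tH^2$. This gives adaptedness.

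It suffices to prove \eqref{t3} for even $p$. The function $\Theta$ is bounded on $[0,t]\times\T^n$ by Duhamel's formula, because $u\cdot\nabla(\Theta+\zeta)\in C_tL^2$ and $\nm{e^{\tau\Delta}}_{L^2\to L^\infty}\lesssim1+\tau^{-3/4}$. So we may test with $\Theta^{p-1}$. Put $g=\Theta^{p/2}$ and $f=u\cdot\nabla\zeta$. Then $\nm{f}_{L^{3/2}}\lesssim\nm{u}_{L^2}\nm{\zeta}_{H^2}$, and
\begin{align*}
\frac1p\frac d{dt}\nm{g}_{L^2}^2+\frac{4(p-1)}{p^2}\nm{\nabla g}_{L^2}^2
&\le\nm{f}_{L^{3/2}}\nm{\Theta^{p-1}}_{L^3}\le C_p\nm{f}_{L^{3/2}}\nm{g}_{L^6}^{2(p-1)/p}\\
&\le\frac1p\big(\nm{g}_{L^2}^2+\nm{\nabla g}_{L^2}^2\big)+C_p'\nm{f}_{L^{3/2}}^p.
\end{align*}
The gradient term is absorbed on the left, and Gronwall's lemma gives $\nm{\Theta}_{C_tL^p}\le C_{p,t}N(t)\nm{u}_{C_tL^2}$. Since $\nm{u}_{C_tL^2}\le N(t)(N(t)+\nm{v}_{C_tL^2})$, this and \eqref{en} prove \eqref{t3}.\qed

\end{document}
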